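\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Pe}{\bar{P}_{\mathrm{e}}}
\newcommand{\Po}{\bar{P}_{\mathrm{e,o}}}
\newcommand{\Pu}{\bar{P}_{\mathrm{e,u}}}
\newcommand{\Pb}{\bar{P}_{\mathrm{e,b}}}
\newcommand{\KL}{\mathrm{KL}}
\allowdisplaybreaks

\title{The Price of Universal Decoding with a Noisy Codebook}
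\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a decoder that sees only noisy versions of $M$ random codewords of length $n$. The source of the codewords, the channel that corrupts them and the main channel are all unknown hidden Markov systems. Merhav showed that the error probability of the maximum likelihood (ML) decoder can be approached within a factor of $\exp\{O(n\log\log n/\log n)\}$, provided that the law of the noisy codewords is known and satisfies a positivity condition. We remove both assumptions and reduce the factor to a polynomial. One decoder, which is told nothing about the system, not even the numbers of states, is within a factor of $n^{d/2+o(1)}e^{O(n^2/M)}$ of the ML decoder for every system with $d$ parameters. If the codeword law is known, the exponential term disappears and the bound is uniform over systems. Two converses show that the coefficient $1/2$ of $d$ and the order $n^2/M$ cannot be improved. In particular, a decoder that does not know the codeword law can lose only a sub-exponential factor on every system if and only if $M/n\to\infty$, and only a polynomial factor if and only if $M=\Omega(n^2/\log n)$.
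\end{abstract}

\section{Introduction}

A universal decoder attains the random coding error exponent of the maximum likelihood (ML) decoder without knowing the channel. For discrete memoryless channels (DMCs), the maximum mutual information decoder has this property \cite{Goppa,CK}. Ziv \cite{Ziv} used Lempel--Ziv (LZ) parsing to build a universal decoder for finite-state channels with deterministic state transitions, and Lapidoth and Ziv \cite{LZ} showed that it also copes with hidden states. Feder and Lapidoth \cite{FL} treated general separable families by merging the ML rankings of finitely many representative channels. Universality relative to a class of metrics was studied by Merhav \cite{Mer12} and by Elkayam and Feder \cite{EF14}.

More recently, Miyamoto and Yang \cite{MY} obtained a polynomial bound on the ratio between the universal and the ML error probabilities, for additive channels with unifilar noise and uniform codewords. Elkayam and Feder \cite{EF26} merge metrics through their pairwise error probabilities, under an arbitrary known codeword law. Their loss is the number of merged metrics times a polynomial. They apply this to deterministic state machines, and refer to \cite{LZ} for hidden states.

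Our starting point is the work of Merhav \cite{Mer16}. There, as in biometric identification, the decoder holds only a noisy copy of the codebook, and the source and both channels have hidden states. The main theorem of \cite{Mer16} states that an LZ-based decoder is within a factor of $e^{n\epsilon(n)}$ of the ML decoder, with $\epsilon(n)=O(\log\log n/\log n)$. It assumes that the decoder knows the law of the noisy codewords exactly, and that all transition probabilities of this law are positive. The first assumption is justified there informally, by the size of the codebook.

In this paper we drop both assumptions and show that, at every positive rate,
\begin{equation}\label{intro}
\epsilon(n)=\frac d2\cdot\frac{\log n}{n}+O\left(\frac{\log\log n}{n}\right)
\end{equation}
is achievable, where $d$ is the number of parameters of the system. When the codeword law is known, some polynomial factor is to be expected from merging over a fine parameter grid, as in \cite{FL,EF26}. A grid of spacing $1/n$, however, costs a factor of $n$ per parameter. We obtain $\sqrt n$ per parameter by a convexity argument, and prove that this cannot be improved. We also find the order of the additional cost of learning the codeword law from the codebook, for every codebook size. The closest result on this last question that we know of concerns memoryless outlier testing, where Li, Nitinawarat and Veeravalli \cite{LNV} showed that the loss in exponent due to an unknown typical law vanishes as the number of sequences grows.

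Section 2 sets up the notation and the model. Section 3 states and discusses the results. Sections 4 and 5 prove the two upper bounds, and Sections 6 and 7 prove the two converses. Two lemmas are proved in the appendix.

\section{Notation Conventions, Problem Formulation and Assumptions}

\subsection{Notation Conventions}

Boldface letters stand for sequences of length $n$, and they are capitalized when the sequences are random. Expectation is written $\bE$, the inner product is $\langle\cdot,\cdot\rangle$, and logarithms are natural. The letters $c$ and $C$ denote positive constants, which may change from line to line. Ratios such as $1/Q(\by)$ are considered only on the support of $Q$.

\subsection{Problem Formulation and Assumptions}

The model is that of \cite{Mer16}. The alphabets $\calX,\calY,\calZ$ and the state sets $\Omega,\Theta,\Sigma$ are finite, with $|\calY|\ge2$. A \emph{system} consists of a source $G$, a secondary channel $V$ and a main channel $W$:
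\begin{gather*}
G(\bx)=\sum_{\boldsymbol\omega}\prod_{i=1}^nG(x_i,\omega_i|\omega_{i-1}),\qquad
V(\by|\bx)=\sum_{\boldsymbol\theta}\prod_{i=1}^nV(y_i,\theta_i|x_i,\theta_{i-1}),\\
W(\bz|\bx)=\sum_{\boldsymbol\sigma}\prod_{i=1}^nW(z_i,\sigma_i|x_i,\sigma_{i-1}).
\end{gather*}
In each state set, the initial state is the one labelled $1$. We assume nothing about the three tables of transition probabilities. In particular, zeros, periodicity and transient states are allowed. The \emph{size} of the system is $\nu=(|\calX|,|\Omega|,|\Theta|,|\Sigma|)$, and its number of parameters is the number of table entries,
\[
d=|\calX|\left(|\Omega|^2+|\calY||\Theta|^2+|\calZ||\Sigma|^2\right).
\]

Put $P(\by,\bz)=\sum_{\bx}G(\bx)V(\by|\bx)W(\bz|\bx)$. The noisy codewords $\bY_1,\ldots,\bY_M$, $M\ge2$, are drawn independently from the marginal $P(\by)$, which we call the \emph{codeword law}. The message $m$ is uniform, and the received sequence $\bZ$ is drawn from $P(\cdot|\bY_m)$. A decoder, possibly randomized, maps $(\bY_1,\ldots,\bY_M,\bZ)$ to an estimate $\hat m$ or declares an error. Its average error probability is
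\begin{equation}\label{pe}
\Pe=\frac1M\sum_{\bz}\bE\Big\{\sum_{m\ne\hat m}P(\bz|\bY_m)\Big\}.
\end{equation}
The minimum of $\Pe$, attained by the ML decoder, is denoted by $\Po$. We will use the bounds
\begin{equation}\label{basic}
\tfrac12|\calY|^{-n}\le\Po\le M\sum_{\bz}\Big(\sum_{\by}P(\by)\sqrt{P(\bz|\by)}\Big)^2 .
\end{equation}
The upper one is the union--Bhattacharyya bound. For the lower one, note that the codebook contains a duplicate of $\bY_m$ with probability at least $\sum_{\by}P(\by)^2\ge|\calY|^{-n}$, and that any decoder then errs with probability at least $1/2$. In \cite{Mer16}, a duplicate always counts as an error. By the same remark, that convention increases $\Po$ by a factor of at most $3$.

\section{Main Results}

We begin by constructing the metric. For a size $\nu$, let
\begin{gather*}
K=|\calX||\Omega||\Theta||\Sigma|,\qquad L=\log(K|\calY|^2|\calZ|),\qquad J=5nL,\\
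\alpha_\nu=e^{d/2},\qquad S_\nu=(3\sqrt J\log J)^d,\qquad \beta=(|\calY|^2|\calZ|)^{-n}.
\end{gather*}
Note that $L>1$ and $K^ne^{-nL}=\beta$. There are $K^n$ hidden paths $\bs=(\bx,\boldsymbol\omega,\boldsymbol\theta,\boldsymbol\sigma)$. Let $t(\bs,\by,\bz)\in\{0,\ldots,n\}^d$ count how often each table entry occurs in the product associated with $(\bs,\by,\bz)$. For $\mu\in[0,nL]^d$, define
\[
F_\mu(\by,\bz)=\beta+\sum_{\bs}e^{-\langle\mu,t(\bs,\by,\bz)\rangle}.
\]
Apart from the floor $\beta$, this is the joint probability of $(\by,\bz)$ when the table entries are $e^{-\mu_1},\ldots,e^{-\mu_d}$. We do not require these entries to be normalized. For a distribution $Q$ on $\calY^n$ and a margin $a\ge1$, let
\begin{equation}\label{rho}
\rho_\mu(\by,\bz;Q,a)=Q\left[\by':\ \frac{F_\mu(\by',\bz)}{Q(\by')}\ge\frac1a\cdot\frac{F_\mu(\by,\bz)}{Q(\by)}\right].
\end{equation}
Writing $|\nu|$ for the sum of the four components of $\nu$, we define the metric
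\begin{equation}\label{metric}
u_Q(\by,\bz)=\min_\nu\Big\{4\cdot2^{|\nu|}S_\nu\min_{\mu\in[0,nL]^d}\rho_\mu(\by,\bz;Q,\alpha_\nu)\Big\},
\end{equation}
with $u_Q(\by,\bz)=\infty$ if $Q(\by)=0$. The minima are attained, because $\rho_\mu$ takes finitely many values, all at least $Q(\by)$.

When the codeword law $P$ is known, the decoder outputs the index with the strictly smallest $u_P(\by_m,\bz)$, and declares an error if there is none. It does not use the size of the system. Let $\Pu$ be its error probability.

\begin{theorem}\label{known}
For every system, every $n\ge1$ and every $M\ge2$,
\[
\Pu\le\Gamma_n\Po,\qquad\text{where}\quad\Gamma_n=80\,(10\sqrt J\log J)^d .
\]
\end{theorem}

Our main theorem dispenses with knowledge of $P$. We call a decoder \emph{blind} if it depends only on $n$, $M$, $\calY$ and $\calZ$.

\begin{theorem}\label{blind}
There is a blind decoder, with error probability $\Pb$, that has the following property. For every system there is a constant $C$, depending only on the law of the codeword process, such that for all $n\ge1$ and $M\ge2$,
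\[
\Pb\le C\,\Gamma_n\,e^{Cn^2/M}\,\Po .
\]
\end{theorem}

The next two theorems show that both factors are needed.

\begin{theorem}\label{conv1}
Let $\calX=\calY$, let $V$ be noiseless, and let $|\calZ|\ge2$ and $k=2^r$ for an integer $r\ge0$. If $r=0$, put $A=|\calX|$. If $r\ge1$, assume $|\calX|\ge3$ and put $A=k(|\calX|-2)$. Let $B=k|\calZ|$ and $D=(A-1)(B-1)$. There are a source $G$ with $r+1$ states and a rate $R_0>0$ such that the following holds. For any sequence $2\le M_n\le e^{nR_0}$ and any sequence of decoders, which may know $G$, $V$ and $k$, there is a fixed main channel with $k$ states for which
\[
\limsup_{n\to\infty}\frac{\Pe}{n^{D/2-1}\,\Po}>0 .
\]
\end{theorem}

\begin{theorem}\label{conv2}
There are alphabets and a size $\nu$ such that the following holds. For any sequence $M_n\ge2$, any sequence of blind decoders and any infinite set $\mathcal N$ of block lengths, there is a fixed system of size $\nu$ for which
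\[
\Pe\ge n^{-8}\exp\left\{\frac1{100}\min\left(n,\frac{n^2}{M_n}\right)\right\}\Po
\]
for infinitely many $n\in\mathcal N$.
\end{theorem}

For a fixed size, $\log\Gamma_n=\frac d2\log n+O(\log\log n)$. Hence Theorem \ref{blind} gives (\ref{intro}) whenever $M=\Omega(n^2)$, and in particular at every positive rate. Theorem \ref{known} is uniform over systems, and since $\log\Gamma_n=O(d\log(nd))$, it remains useful for sizes that grow with $n$, as long as $d=o(n/\log n)$.

The systems of Theorem \ref{conv1} have $d=|\calX|((r+1)^2+|\calX|+k^2|\calZ|)$, so $D/d\to1-2/|\calX|$ as $k\to\infty$. Taking $|\calX|$ large shows that \emph{the coefficient $1/2$ in (\ref{intro}) cannot be replaced by any smaller constant}. For $r=0$, the codewords are uniform and all the assumptions of \cite{Mer16} hold. Thus, as soon as $D\ge3$, the order $(\log n)/n$ is unavoidable even under those assumptions.

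Theorems \ref{blind} and \ref{conv2} together determine how large the codebook must be. Over all finite alphabets, blind decoders with $\Pe/\Po=e^{o(n)}$ for every system exist if and only if $M_n/n\to\infty$. Blind decoders with a polynomial ratio for every system exist if and only if $M_n=\Omega(n^2/\log n)$. For the ``only if'' parts, take for $\mathcal N$ a subsequence along which $M_n/n$ is bounded, or along which $M_n(\log n)/n^2\to0$, respectively. The end of Section 7 shows that the dependence of $C$ on the system cannot be removed either, even at small positive rates.

Two matters are left open. For a given size, we do not determine the exact degree of the polynomial, or whether the logarithms in $\Gamma_n$ are needed. We also make no claim of computational efficiency: the metric (\ref{metric}) is far harder to evaluate than the LZ metric of \cite{Mer16}.

The proofs borrow several ideas. Taking a minimum of pairwise error probabilities comes from \cite{FL,EF14,EF26}, and the comparison with a threshold decoder comes from \cite{LZ,Mer16}. What replaces the parameter grid is a bound on the number of codewords that can lead by a fixed margin. This bound is a relative of Dudley's theorem on polytope approximation \cite{Dud}, its proof uses a change of variables in the spirit of Minty \cite{Min}, and it is turned into a probability bound by the sampling argument of Clarkson and Shor \cite{CS}. The blind decoder selects the first compact model set that fits the data, a device found in \cite{Cov,DP}. Passing from each block length to one fixed bad system by a measure argument follows Rissanen \cite{Ris}.

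\section{Proof of Theorem 1}

We first show that, however long a list of candidates is, few of them can lead it for some value of $\mu$. We then deduce a Kraft-type inequality for $u_Q$, and finally compare with the ML decoder.

\begin{lemma}\label{leaders}
Fix $\nu$, $\bz$, sequences $\by_1,\ldots,\by_N$ (not necessarily distinct) and positive numbers $q_1,\ldots,q_N$. Call $j$ a leader if, for some $\mu\in[0,nL]^d$,
\[
F_\mu(\by_j,\bz)/q_j>\alpha_\nu F_\mu(\by_i,\bz)/q_i\qquad\text{for all }i\ne j .
\]
Then there are at most $S_\nu$ leaders.
\end{lemma}

\noindent\emph{Proof.} The functions $g_j(\mu)=\log[F_\mu(\by_j,\bz)/q_j]$ are convex, being logarithms of sums of exponentials. For each leader $j$, choose a point $\mu^j$ at which it leads, and put $\tau^j=-\nabla g_j(\mu^j)$. For distinct leaders $i$ and $j$,
\[
g_i(\mu^i)-\frac d2>g_j(\mu^i)\ge g_j(\mu^j)-\langle\tau^j,\mu^i-\mu^j\rangle .
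\]
Adding the same inequality with $i$ and $j$ interchanged gives
\begin{equation}\label{mono}
\langle\tau^j-\tau^i,\mu^i-\mu^j\rangle>d .
\end{equation}

Next we locate the pair $(\mu,\tau)$ of a leader. Abbreviating $t_{\bs}=t(\bs,\by_j,\bz)$ and $v_{\bs}=\langle\mu,t_{\bs}\rangle$, we have
\[
\tau=\frac1{F_\mu}\sum_{\bs}t_{\bs}e^{-v_{\bs}}\in[0,n]^d,\qquad
\langle\mu,\tau\rangle=\frac1{F_\mu}\sum_{\bs}v_{\bs}e^{-v_{\bs}} .
\]
In the last expression, the paths with $v_{\bs}\le nL$ contribute at most $nL$. Since $ve^{-v}$ decreases for $v\ge1$, the other paths contribute at most $K^n\,nLe^{-nL}/\beta=nL$. Hence, in every coordinate $l$,
\begin{equation}\label{hyper}
(1+\mu_l)(1+\tau_l)\le1+nL+n+2nL\le J .
\end{equation}
Assign to the leader the signature
\[
\left(\left\lfloor\sqrt J\,\log\frac{1+\mu_l}{1+\tau_l}\right\rfloor\right)_{l=1}^d .
\]
By (\ref{hyper}), each coordinate takes at most $2\sqrt J\log J+2\le3\sqrt J\log J$ values, so there are at most $S_\nu$ signatures.

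Suppose that two leaders, with pairs $(\mu,\tau)$ and $(\mu',\tau')$, share a signature. Consider a coordinate in which $(\tau_l-\tau_l')(\mu_l'-\mu_l)>0$. By symmetry we may assume that $\mu_l'>\mu_l$ and $\tau_l>\tau_l'$. The numbers
\[
a=\log\frac{1+\mu_l'}{1+\mu_l},\qquad b=\log\frac{1+\tau_l}{1+\tau_l'}
\]
are then positive, and $a+b<J^{-1/2}<1$. Using (\ref{hyper}) again,
\[
(\tau_l-\tau_l')(\mu_l'-\mu_l)=(1+\mu_l)(1+\tau_l)(e^a-1)(1-e^{-b})\le Je\,ab\le e/4<1 .
\]
Summing over the coordinates contradicts (\ref{mono}). Distinct leaders therefore have distinct signatures. \hfill$\Box$

\begin{lemma}\label{kraft}
For every $Q$, $\bz$ and $v>0$, we have $Q[\by:u_Q(\by,\bz)\le v]\le v$.
\end{lemma}

\noindent\emph{Proof.} Fix $\nu$ and $h>0$, and let $\calA=\{\by:\min_\mu\rho_\mu(\by,\bz;Q,\alpha_\nu)\le h\}$. We claim that $Q[\calA]\le4S_\nu h$. This is trivial for $h>1/2$.

For $h\le1/2$, draw $N=\lceil1/h\rceil$ sequences $\bY_j$ independently from $Q$, and let $q_j=Q(\bY_j)$. Given $\bY_1=\by\in\calA$, choose a minimizing $\mu$. With probability at least $(1-h)^{N-1}\ge(1-h)^{1/h}\ge1/4$, none of the other sequences falls in the set appearing in (\ref{rho}), and then the index $1$ is a leader. By symmetry, the expected number of leaders is at least $NQ[\calA]/4$. The claim now follows from Lemma \ref{leaders}.

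Apply the claim with $h=v/(4\cdot2^{|\nu|}S_\nu)$, and sum over $\nu$, using $\sum_\nu2^{-|\nu|}=1$. \hfill$\Box$

\medskip
From now on, $\nu$ is the size of the true system. Let $\mu^*_l$ be the smaller of $nL$ and the negative logarithm of the $l$-th true table entry. A path that uses a truncated entry has weight at most $e^{-nL}$ in $F_{\mu^*}$, and every other path has its true weight. Therefore
\begin{equation}\label{sandwich}
P(\by,\bz)\le F_{\mu^*}(\by,\bz)\le P(\by,\bz)+2\beta .
\end{equation}
The following lemma, proved in the appendix, plays the role of \cite[Lemma 1]{Mer16}, but has no factor that grows with $n$.

\begin{lemma}\label{threshold}
Let $(\bY,\bZ)\sim P$. For every $a\ge1$,
\[
\bE\min\{1,(M-1)\rho_{\mu^*}(\bY,\bZ;P,a)\}\le20a\,\Po .
\]
\end{lemma}

For use in the next section, we allow the metric to be built from a wrong codeword law $Q$. With $(\bY,\bZ)\sim P$, define
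\[
p(Q)=\bE\min\big\{1,\ (M-1)\,P[\by':u_Q(\by',\bZ)\le u_Q(\bY,\bZ)]\big\}.
\]
Suppose that $Q$ and $P$ have the same support, and that $|\log[Q(\by)/P(\by)]|\le\Delta$ on it. By Lemma \ref{kraft}, followed by (\ref{metric}) and (\ref{rho}),
\begin{align*}
P[\by':u_Q(\by',\bz)\le u_Q(\by,\bz)]&\le e^\Delta u_Q(\by,\bz)\\
&\le4\cdot2^{|\nu|}S_\nu\,e^{\Delta}\rho_{\mu^*}(\by,\bz;Q,\alpha_\nu)\\
&\le4\cdot2^{|\nu|}S_\nu\,e^{2\Delta}\rho_{\mu^*}(\by,\bz;P,\alpha_\nu e^{2\Delta}).
\end{align*}
We now apply Lemma \ref{threshold}, together with $\min\{1,\lambda v\}\le\lambda\min\{1,v\}$ for $\lambda\ge1$. Since $|\nu|\le d$ and $6\sqrt e<10$, we obtain
\begin{equation}\label{mismatch}
p(Q)\le80\cdot2^{|\nu|}S_\nu\alpha_\nu\,e^{4\Delta}\Po\le\Gamma_n\,e^{4\Delta}\Po .
\end{equation}
The union bound gives $\Pu\le p(P)$, so the case $Q=P$, $\Delta=0$ proves Theorem \ref{known}.

\section{Proof of Theorem 2}

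To use (\ref{mismatch}), we need an estimate of $P$ that is accurate in ratio for \emph{every} sequence, including the exponentially rare ones. Without positivity, ordinary consistency does not provide this. We therefore cover the set of all hidden Markov laws by countably many pieces on which it does.

A hidden Markov law is the law of a process on $\calY$ of the form
\[
P_\pi(\by)=\sum_{s_1,\ldots,s_n}\prod_{i=1}^n\pi(y_i,s_i|s_{i-1}),
\]
with finitely many states and a fixed initial state. The codeword process has such a law, with states $(\omega,\theta)$. Writing $P(w)$ for the probability of the prefix $w$, we define, for $n\le\infty$,
\[
\|P-P'\|_{[n]}^2=\sum_{l=1}^n2^{-l}\sum_{w\in\calY^l}\big(P(w)-P'(w)\big)^2 .
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{cover}
The set of all hidden Markov laws on $\calY$ is a union of sets $\calK_1,\calK_2,\ldots$, each compact under $\|\cdot\|_{[\infty]}$, with the following property. For each $j$ there are constants $C_j$ and $n_j$ such that, for $n\ge n_j$, any $P,P'\in\calK_j$ have the same support in $\calY^n$, and on that support
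\[
\left|\log\frac{P'(\by)}{P(\by)}\right|\le C_j\,n\,\|P-P'\|_{[n]} .
\]
\end{lemma}

\paragraph{The estimator.} Fix such a cover once and for all. Given $N$ codewords, let $\hat P$ be their empirical distribution on $\calY^n$, and let $\delta=(n/N)^{1/4}$. Find the smallest $j$ such that $\calK_j$ has a member within distance $\delta$ of $\hat P$ in $\|\cdot\|_{[n]}$. Let $Q$ be the marginal on $\calY^n$ of a member of $\calK_j$ nearest to $\hat P$. Such a $j$ exists, since every distribution on $\calY^n$ is a marginal of some hidden Markov law.

\paragraph{The decoder.} If $M=2$, output $1$. Otherwise, let $N=\lfloor M/3\rfloor$, and split the indices into three groups, each of size at least $N$. For $g=1,2,3$, compute an estimate $Q_g$ from $N$ codewords of group $g$. For $m\ne m'$, let $g$ be the first group that contains neither index, and say that $m$ beats $m'$ if $u_{Q_g}(\by_m,\bz)<u_{Q_g}(\by_{m'},\bz)$. At most one index beats all the others. The decoder outputs it if it exists, and declares an error otherwise.

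\paragraph{Analysis.} Let $m$ be the transmitted message. An error implies that, for one of the two groups $g$ not containing $m$, some $m'\ne m$ outside group $g$ has $u_{Q_g}(\bY_{m'},\bZ)\le u_{Q_g}(\bY_m,\bZ)$. The estimate $Q_g$ is independent of $\bZ$ and the codewords outside group $g$. Conditioning on it gives
\begin{equation}\label{split}
\Pb\le2\,\bE\,p(Q),
\end{equation}
where $Q$ is the estimate computed from $N$ independent codewords.

Let $T=\|\hat P-P\|_{[n]}$. The norm is Euclidean and a point mass has norm at most $1$, so $\bE T\le N^{-1/2}$. Changing one codeword changes $T$ by at most $\sqrt2/N$. The bounded differences inequality \cite{McD} therefore gives, for $\lambda,v>0$,
\begin{equation}\label{conc}
\bE e^{\lambda T}\le\exp\left\{\frac{\lambda}{\sqrt N}+\frac{\lambda^2}{4N}\right\},\qquad
\Pr[T>N^{-1/2}+v]\le e^{-Nv^2}.
\end{equation}

Let $j^*$ be the smallest index with $P\in\calK_{j^*}$. The earlier sets are compact and do not contain $P$, so their $\|\cdot\|_{[\infty]}$-distance from $P$ is at least some $\eta>0$. The squares of $\|\cdot\|_{[\infty]}$ and $\|\cdot\|_{[n]}$ differ by at most $2^{1-n}$ on differences of laws. Hence there is $n_0\ge n_{j^*}$ such that, for $n\ge n_0$, their $\|\cdot\|_{[n]}$-distance from $P$ is at least $\eta/2$. Choose
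\[
c_0>\max\{16,\ 16\log^2|\calY|,\ (4/\eta)^4\}.
\]

Suppose first that $n\ge n_0$ and $N\ge c_0n$. Then $2N^{-1/2}\le\delta<\eta/4$. By (\ref{conc}) and (\ref{basic}),
\[
\Pr[T>\delta]\le e^{-N\delta^2/4}=e^{-\sqrt{nN}/4}\le|\calY|^{-n}\le2\Po .
\]
On the event $T\le\delta$, every set before $\calK_{j^*}$ is farther than $\delta$ from $\hat P$. The estimator therefore selects $j^*$, and $\|Q-P\|_{[n]}\le2T$. By Lemma \ref{cover}, (\ref{mismatch}) then holds with $\Delta=2C_{j^*}nT$. Combining this with (\ref{split}) and (\ref{conc}),
\[
\Pb\le\left(2\Gamma_n\bE e^{8C_{j^*}nT}+4\right)\Po\le\left(2\Gamma_n\,e^{1+32C_{j^*}^2n^2/N}+4\right)\Po .
\]
Since $N\ge M/5$, this has the required form.

In the remaining cases, $n<n_0$ or $M<4c_0n$, so $n\le n_0+4c_0n^2/M$. The trivial bound $\Pb\le1\le2|\calY|^n\Po$ then has the required form as well. All the constants depend only on the law of the codeword process, and Theorem \ref{blind} follows.

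\section{Proof of Theorem 3}

\paragraph{Reduction to a DMC.} We first realize an arbitrary DMC with $A$ inputs and $B$ outputs, used with uniform codewords. For $r=0$, take $G$ memoryless and uniform.

For $r\ge1$, let $\Sigma=\{0,1\}^r$, and name two letters of $\calX$, and two of $\calZ$, $0$ and $1$. On input $0$ or $1$, the main channel acts as a shift register: it outputs its oldest state bit and stores the input. On any other input $x$, in state $\sigma$, it draws the output and the next state $(z,\sigma')$ from an arbitrary law $W_0(z,\sigma'|\sigma,x)$. The source repeats a cycle of $r$ uniform bits followed by one uniform letter of $\calX\setminus\{0,1\}$, which takes $r+1$ states.

In each cycle, the bits load a uniform $\sigma$, and the resulting $\sigma'$ is read out at the start of the next cycle. A block of length $n'(r+1)+r$ thus consists of $n'$ uses of the DMC $W_0$ with uniform inputs. In addition there are $r$ constant outputs and $r$ unused bits in each codeword, which amount to randomization of the decoder. It suffices to prove the claim for this DMC, and below we write $n$ for $n'$.

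\paragraph{A family of DMCs.} Consider the positive $A\times B$ matrices $\psi$ such that
\[
\frac1A\sum_y\psi(y,z)=1\ \text{ for all }z,\qquad
s_\psi:=\frac1B\sum_z\psi(y,z)^2\ \text{ does not depend on }y .
\]
These are $B+A-1$ equations, and their gradients are linearly independent. Indeed, a linear relation among them has the form $a_y\psi(y,z)=b_z$ for all $y,z$, with $\sum_ya_y=0$. Positivity forces all the $a_y$ to have the same sign, so all the coefficients vanish. The solutions thus form a smooth manifold of dimension $D\ge1$, which contains the all-ones matrix. Fix a subset $\Psi$ of this manifold that is a bi-Lipschitz image of the cube $[0,1]^D$ and avoids the all-ones matrix. We measure volume in $\Psi$ through the cube.

For $\psi\in\Psi$, define
\[
W_\psi(z|y)=\frac{\psi(y,z)^2}{Bs_\psi},\qquad \ell_\psi(\by,\bz)=\prod_{i=1}^n\psi(y_i,z_i).
\]
By (\ref{basic}), $\Po\le Ms_\psi^{-n}$. Let $P_0$ and $\bE_0$ refer to independent uniform sequences $\bY,\bY_1,\ldots,\bY_M,\bZ$. Then (\ref{pe}) gives
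\begin{equation}\label{ratio}
\frac{\Pe}{\Po}\ge\frac1{M^2}\,\bE_0\sum_{m\ne\hat m}\ell_\psi(\bY_m,\bZ)^2 .
\end{equation}

\paragraph{Few channels can be served at once.} Fix $\varepsilon>0$. Let $\calA_n\subseteq\Psi$ be the set on which $\Pe/\Po\le\varepsilon n^{D/2-1}$, and let $v_n$ be its volume. We show that $v_n\le C\varepsilon$ for large $n$, with $C$ depending only on $\Psi$. We may assume that $v_n>0$.

Choose a maximal collection $\psi_1,\ldots,\psi_N\in\calA_n$ for which the probability matrices $\psi_j/(AB)$ are at pairwise Euclidean distance greater than $4/\sqrt n$. Then
\[
c\,v_nn^{D/2}\le N\le Cn^{D/2}.
\]
Let $\calT_j$ consist of the pairs $(\by,\bz)$ whose joint empirical distribution is within $2/\sqrt n$ of $\psi_j/(AB)$. These sets are disjoint. Define $\Lambda=\ell_{\psi_j}$ on $\calT_j$, and $\Lambda=0$ outside their union. The measure $\ell_{\psi_j}P_0$ on pairs is memoryless with letter distribution $\psi_j/(AB)$, and by Chebyshev's inequality it gives $\calT_j$ probability at least $3/4$. Hence $\bE_0\Lambda(\bY,\bZ)\ge3N/4$.

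On $\calT_j$, the quantity $\frac1n\log\Lambda$ is within $O(n^{-1/2})$ of the divergence of $\psi_j/(AB)$ from the uniform distribution. On $\Psi$, this divergence lies between two positive constants. So there are $R_1,R_2>0$ such that, for large $n$, $nR_1\le\log\Lambda\le nR_2$ wherever $\Lambda>0$. We choose $R_0$ so that $M\le e^{nR_1/2}$.

For the $O(n)$ integers $i\in[nR_1-1,nR_2]$, let
\[
\calS_i=\{e^i\le\Lambda<e^{i+1}\},\qquad q_i(\bz)=P_0[(\bY,\bz)\in\calS_i].
\]
Since $\bE_0\ell_\psi(\bY,\bz)=1$ for every $\bz$, we have $q_i(\bz)\le Ne^{-i}\le1/M$ for large $n$. Let $\calE_i$ be the event that $(\bY_m,\bZ)\in\calS_i$ for at least two indices $m$. Then
\[
P_0[\calE_i]\ge\bE_0\binom M2q_i(\bZ)^2(1-q_i(\bZ))^{M-2}\ge\frac{M^2}{4e}P_0[\calS_i]^2 .
\]
On $\calE_i$, at least one of these indices differs from $\hat m$. Considering the largest $i$ for which $\calE_i$ occurs, we get
\[
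\sum_{m\ne\hat m}\sum_{j=1}^N\ell_{\psi_j}(\bY_m,\bZ)^2\ge\frac12\sum_ie^{2i}\,1_{\calE_i}.
\]
Now average (\ref{ratio}) over $\psi_1,\ldots,\psi_N$, and apply the Cauchy--Schwarz inequality to the $O(n)$ levels:
\[
\varepsilon n^{D/2-1}\ge\frac cN\sum_i\big(e^iP_0[\calS_i]\big)^2\ge\frac c{Nn}(\bE_0\Lambda)^2\ge\frac{cN}n\ge c\,v_nn^{D/2-1}.
\]
Thus $v_n\le C\varepsilon$.

By Fatou's lemma, the matrices that belong to $\calA_n$ for all large $n$ form a set of volume at most $C\varepsilon$. Since $\varepsilon$ is arbitrary, $\Pe/(n^{D/2-1}\Po)$ tends to zero only on a null set. The conclusion of Theorem \ref{conv1} therefore holds for almost every $\psi\in\Psi$.

\section{Proof of Theorem 4}

The idea is to put a parameter of the source in a transient state. A typical codeword reveals it only $O(1)$ times, whereas the codewords that cause errors use it $n$ times.

\paragraph{The systems.} Let $\calX=\calY=\{0,1,2\}\times\{1,\ldots,36\}$ and $\calZ=\calY\cup\{*\}$, and let $V$ be noiseless. The first component of a letter is called its label. A system is specified by $p\in[\frac13,\frac23]$ and $\gamma\in[0.4,0.6]$, as follows.

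The second components of the source letters are independent and uniform, and independent of the labels. The labels are $0,1,2$ with probabilities $\frac{1-p}2,\frac p2,\frac12$ until the first $2$ appears, and all later labels are $2$. Denote this codeword law by $P_p$. The main channel replaces a letter with label $i$ by $*$ with probability $w_i$, where
\[
w_0=\Big(\frac{1-\gamma}{3(1-p)}\Big)^2,\qquad w_1=\Big(\frac{\gamma}{3p}\Big)^2,\qquad w_2=0 .
\]
Once a letter has passed unchanged, all later letters do too. The source and the main channel have two states each.

Every output consists of some number $l$ of stars followed by a word $v\in\calY^{n-l}$. Since $\frac{1-p}2\sqrt{w_0}+\frac p2\sqrt{w_1}=\frac16$, such an output satisfies $\sum_{\by}P_p(\by)\sqrt{P(\bz|\by)}\le6^{-l}P_p(v)$. Also, $\sum_vP_p(v)^2\le\max_vP_p(v)\le36^{-(n-l)}$. Hence (\ref{basic}) gives
\begin{equation}\label{mlbound}
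\Po\le M(n+1)36^{-n}.
\end{equation}

\paragraph{Conflicting pairs.} For $M>n^2$ and $n\ge2$, the asserted inequality follows from $\Pe\ge\Po$. So let $M\le n^2$, and put
\[
\delta=\tfrac15\min\{1,n/M\},\qquad \lambda(v)=\log\frac v{1-v}.
\]
For $\gamma\in[0.55,0.6]$ and $\gamma'\in[0.4,0.45]$, let
\[
\xi=\int_0^1\lambda\big(v\gamma+(1-v)\gamma'\big)\,\mathrm dv,
\]
and define $p$ and $p'$ by $\lambda(p)=\xi-\delta$ and $\lambda(p')=\xi+\delta$. Both lie in $[\frac13,\frac23]$, since $|\xi|+\delta\le\log1.5+0.2<\log2$.

Let $\KL$ be the binary divergence. Its derivative in the first argument is $\lambda(v)-\lambda(p)$, so
\begin{equation}\label{gap}
\KL(\gamma\|p)-\KL(\gamma'\|p)=\KL(\gamma'\|p')-\KL(\gamma\|p')=(\gamma-\gamma')\delta\ge\delta/10 .
\end{equation}
We compare two situations: (I) the system is $(p,\gamma)$ and message $1$ is sent; (II) the system is $(p',\gamma')$ and message $2$ is sent.

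Let $\calT$ be the set of codewords with no label $2$ and exactly $\lfloor n\gamma\rfloor$ labels $1$, and define $\calT'$ likewise with $\gamma'$. Let
\[
\calE=\{\bY_1\in\calT,\ \bY_2\in\calT',\ \bZ=(*,\ldots,*)\}.
\]
The usual lower bound on the size of a type class gives $P_p[\calT]\ge cn^{-1}2^{-n}e^{-n\KL(\gamma\|p)}$, and similarly for $\calT'$ and for $p'$. In situation (I), a member of $\calT$ is entirely erased with probability at least $c\,9^{-n}e^{2n\KL(\gamma\|p)}$. In situation (II), the same holds for $\calT'$ with $(p',\gamma')$. By (\ref{gap}), in both situations
\begin{equation}\label{event}
\Pr[\calE]\ge c\,n^{-2}36^{-n}e^{n\delta/10},
\end{equation}
where $c$ is an absolute constant.

Given $\calE$, the pair $(\bY_1,\bY_2)$ is uniform on $\calT\times\calT'$ in both situations. The only difference is that the other $M-2$ codewords are drawn from $P_p$ in (I) and from $P_{p'}$ in (II). Let $\kappa=\sum_{\by}\sqrt{P_p(\by)P_{p'}(\by)}$. The standard inequality $\sum\min\{f,g\}\ge\frac12(\sum\sqrt{fg})^2$ for distributions $f,g$ shows that the two conditional error probabilities add up to at least $\frac12\kappa^{2(M-2)}$.

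To bound $\kappa$, let $b=\sqrt{pp'}+\sqrt{(1-p)(1-p')}$. Then $\kappa=\bE b^U$, where $U$ is the number of labels other than $2$ in a codeword. The law of $U$ does not depend on $p$, and $\bE U\le1$, so $\kappa\ge b$ by Jensen's inequality. The function $\phi(v)=\log(1+e^v)$ has $\phi''\le1/4$, and therefore
\[
\log b=\phi(\xi)-\tfrac12[\phi(\xi-\delta)+\phi(\xi+\delta)]\ge-\delta^2/8 .
\]
Each message has probability $1/M$. Combining these estimates with (\ref{mlbound}) and (\ref{event}), we find that at least one of the two systems satisfies
\begin{equation}\label{pair}
\frac{\Pe}{\Po}\ge\frac c{n^3M^2}\exp\left\{\frac{n\delta}{10}-\frac{M\delta^2}4\right\}
\ge c\,n^{-7}\exp\left\{\frac1{100}\min\left(n,\frac{n^2}M\right)\right\}.
\end{equation}

\paragraph{A fixed system.} Use the coordinates $(\lambda(p),\gamma)$, which range over a bounded rectangle. Let $\calB_n$ be the set of systems that satisfy the inequality of the theorem at length $n$. Since $\lambda'\ge4$, both partial derivatives of $\xi$ are at least $2$. The maps
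\[
(\gamma,\gamma')\mapsto(\xi-\delta,\gamma),\qquad(\gamma,\gamma')\mapsto(\xi+\delta,\gamma')
\]
are therefore injective, with Jacobians at least $2$ in absolute value. Their common domain has area $1/400$. By (\ref{pair}), for large $n$ one of them sends at least half of this domain into $\calB_n$. So $\calB_n$ has area at least $1/400$ for all large $n$. The set of systems that lie in $\calB_n$ for infinitely many $n\in\mathcal N$ then also has area at least $1/400$, and in particular it is not empty. This proves Theorem \ref{conv2}.

\paragraph{No uniform blind decoder.} Finally, we justify the remark in Section 3 about the constant $C$. Take any $M$, and let $\delta=1/5$. Add an initial state to the source, so that with probability $1/M$ it behaves as above, and otherwise all its labels are $2$. Then (\ref{mlbound}) still holds, and the bound (\ref{event}) is multiplied by $M^{-2}$. Now $\kappa\ge1-1/M$, so $\kappa^{2(M-2)}\ge e^{-2}$. For every blind decoder, one of the two systems thus has $\Pe/\Po\ge c\,n^{-3}M^{-4}e^{n/50}$. At any rate below $1/200$, the worst case over systems of one fixed size is therefore exponentially large.

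\section*{Appendix}

\subsection*{A.1 Proof of Lemma \ref{threshold}}

For given $\bz$ and codebook, let $\Lambda_m=F_{\mu^*}(\bY_m,\bz)/P(\bY_m)$. Let $\calE_m$ be the event that $\Lambda_{m'}\ge\Lambda_m/a$ for some $m'\ne m$. Denote by $\bar P_{\mathrm{e,t}}$ the probability that this event occurs for the transmitted message and the received sequence. With $\rho=\rho_{\mu^*}(\bY,\bZ;P,a)$,
\[
\bar P_{\mathrm{e,t}}=\bE\{1-(1-\rho)^{M-1}\}\ge\tfrac12\bE\min\{1,(M-1)\rho\}.
\]
It remains to show that $\bar P_{\mathrm{e,t}}\le10a\Po$.

Let $m^*$ maximize $\Lambda_m$. If $\calE_{m^*}$ occurs, then $\Lambda_{m^*}\le a\sum_{m\ne m^*}\Lambda_m$. By (\ref{sandwich}),
\[
P(\bz|\bY_m)\le\Lambda_m\le P(\bz|\bY_m)+2\beta/P(\bY_m).
\]
Therefore
\begin{align*}
\sum_mP(\bz|\bY_m)1_{\calE_m}&\le(1+a)\Big[\sum_m\Lambda_m-\max_m\Lambda_m\Big]\\
&\le(1+a)\Big[\sum_mP(\bz|\bY_m)-\max_mP(\bz|\bY_m)+\sum_m\frac{2\beta}{P(\bY_m)}\Big].
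\end{align*}
Take expectations, sum over $\bz$ and divide by $M$. Using (\ref{pe}), the bound $\bE\{1/P(\bY_m)\}\le|\calY|^n$ and (\ref{basic}), we obtain
\[
\bar P_{\mathrm{e,t}}\le(1+a)\big(\Po+2|\calY|^{-n}\big)\le5(1+a)\Po\le10a\Po .
\]
\hfill$\Box$

\subsection*{A.2 Proof of Lemma \ref{cover}}

We use two standard facts of semialgebraic geometry.
\begin{enumerate}
\item If $U$ is a semialgebraic set and $\Phi$ is a polynomial map, then $\Phi(U)$ is semialgebraic, and there is a semialgebraic map $\chi:\Phi(U)\to U$ such that $\Phi\circ\chi$ is the identity (definable choice, \cite[Chapter 6, (1.2)]{vdD}).
\item The domain of a semialgebraic map can be partitioned into finitely many embedded $C^1$ submanifolds, on each of which the map is $C^1$ ($C^1$ cell decomposition, \cite[Chapter 7, (3.2)]{vdD}).
\end{enumerate}

Fix a number of states $k$ and a pattern of zero entries. There are countably many such choices. Let $U$ be the semialgebraic set of transition tables $\pi$ with $k$ states and exactly this pattern, and let $\Phi(\pi)=(P_\pi(w))_{w\in\calY^{2k}}$, which is a polynomial map.

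The vector $\Phi(\pi)$ determines the whole law $P_\pi$, by the following classical argument (see \cite{Paz}). For two tables $\pi$ and $\pi'$, we can write $P_\pi(w)-P_{\pi'}(w)=a^{\mathsf T}H_w\mathbf 1$. Here $a$ is a fixed vector, $H_w=H_{w_1}\cdots H_{w_l}$, and $H_y$ is the $2k\times2k$ block diagonal matrix with blocks $\pi(y,\cdot|\cdot)$ and $\pi'(y,\cdot|\cdot)$. The spans of $\{H_w\mathbf 1:|w|\le l\}$ increase with $l$, and they stay constant once two consecutive ones coincide. They are thus constant from $l=2k$ on. If $\Phi(\pi)=\Phi(\pi')$, then $a$ is orthogonal to this last span, and so $P_\pi=P_{\pi'}$.

Take $\chi$ from the first fact, and partition its domain according to the second. Every point of an embedded $C^1$ submanifold has a compact neighbourhood, within the submanifold, on which a given $C^1$ map is Lipschitz for the ambient distance. Hence $\Phi(U)$ is a countable union of compact sets $\calB$ on which $\chi$ is Lipschitz. For each of them, put $\calK=\{P_{\chi(b)}:b\in\calB\}$. By the previous paragraph, these sets cover $\{P_\pi:\pi\in U\}$. Each is compact, as a continuous image of $\calB$.

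On $\calB$, the nonzero entries of $\chi(b)$ are bounded away from zero, so their logarithms are Lipschitz with some constant $C$. Let $P=P_{\chi(b)}$ and $P'=P_{\chi(b')}$. The two tables give positive weight to the same paths, and the two weights of a path of length $n$ differ by a factor of at most $e^{Cn|b-b'|}$. The same then holds for the sums $P(\by)$ and $P'(\by)$. Finally, $|b-b'|\le2^k\|P-P'\|_{[n]}$ for $n\ge2k$. Enumerating all the sets $\calK$ completes the proof. \hfill$\Box$

\end{document}
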